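\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}
\title{Analytic Bethe ansatz for the Lie superalgebra $sl(r+1|s+1)$:
classification of the pole-free dressed vacuum forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsuboi constructed dressed vacuum forms for $sl(r+1|s+1)$ that depend on
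a continuous parameter, and proved that the Bethe ansatz equation cancels
their poles. We determine all dressed vacuum forms with this property, for
all $r,s\ge0$ and arbitrary complex shifts of the spectral parameter.
They are exactly the polynomials in Tsuboi's functions and the covariant and
contravariant one-row functions. The ring they form is a ring of invariants
of vectors and covectors, which also determines all functional relations.
It has a basis consisting of the $q$-characters of the finite dimensional
irreducible modules of the super Yangian or the quantum affine superalgebra.
\end{abstract}

\section{Introduction}
The analytic Bethe ansatz \cite{R,BR,KS} seeks the eigenvalues of transfer
matrices among sums of ratios of shifted Baxter functions, called dressed
vacuum forms (DVFs). The main test of a candidate is that the Bethe ansatz
equation (BAE) should cancel its poles. For simple Lie algebras one knows
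which functions pass the test. Frenkel and Reshetikhin \cite{FR} expressed
the cancellation by screening operators, and Frenkel and Mukhin \cite{FM}
proved that the joint kernel of these operators is spanned by $q$-characters.

For $sl(r+1|s+1)$, Tsuboi proved the pole-freeness of the DVFs attached to
skew Young superdiagrams \cite{T1}, and then of a deformation
$\tilde\cT_{\mu;c}(u)$ with a complex parameter $c$ \cite[Theorem 3.2]{T2}.
Wronskian formulae were given in \cite{T3}. The theory of $q$-characters
was developed by H.~Zhang \cite{HZ1,HZ2,HZ3} for the quantum affine
superalgebra, including generalized Baxter relations, and by Lu and Mukhin
\cite{LM} for the super Yangian. Lee \cite{Lee} recently gave a
Frenkel--Mukhin type algorithm, and raised the problem of showing that the
$q$-characters fill the joint kernel of the screening operators. As far as
we know, no converse to the pole-freeness theorems has been proved. The
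argument of \cite{FM} subtracts characters until no dominant monomial is
left. At an odd root dominance is no restriction, so there is no evident
reason for this process to stop.

The purpose of this paper is to give a necessary and sufficient condition
for pole-freeness. The simplest example is $sl(1|2)$. Normalize the vacuum
part by $\psi_1=1$ and put
\begin{equation}\label{intro}
\bar Q(u)=\frac{1}{Q_1(u+2)}
-\frac{\psi_2(u+1)Q_2(u+3)}{Q_1(u+2)Q_2(u+1)}
-\frac{\psi_3(u+1)Q_2(u-1)}{Q_1(u)Q_2(u+1)}
+\frac{\psi_2(u-1)\psi_3(u+1)}{Q_1(u)}.
\end{equation}
The products $Q_1(u+c)\bar Q(u+c')$ belong to the family of \cite{T2}.
We shall see that every pole-free DVF is a polynomial in these products,
and that they satisfy only the relations visible from their factorized form.

For general $r,s$, Theorem \ref{main} gives generators of the ring of
pole-free DVFs, and Theorem \ref{model} identifies it with a ring of
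invariants. Theorem \ref{basis} shows that it has a basis labeled by all
finite dimensional irreducible auxiliary spaces, typical or not. This is the
superalgebra analogue of the Frenkel--Mukhin theorem. It answers Lee's
problem when the screening conditions are read as cancellation of poles.

Several ingredients come from earlier work. Writing the generating series as
a ratio of difference operators goes back to \cite{T1}; see also
\cite{HLM,LM}. The difference of its two expansions was used for ordinary
supercharacters by Khudaverdian and Voronov \cite{KV}, and in the description
of the supercharacter ring by Sergeev and Veselov \cite{SV,S}. Our results
are a version of that description with spectral parameter. Our algebraic
criterion for pole-freeness, and its use through unique factorization, are
modeled on the upper bounds of cluster algebras \cite{BFZ}. In the non-super
case, Grothendieck rings were realized as rings of invariants by Francone and
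Leclerc \cite{FL}. The new step is to show that the BAE at the odd root
expresses regularity along a determinantal divisor in a space of vectors and
covectors.

The paper is organized as follows. Section 2 recalls the superalgebra and its
representations. Section 3 contains the classification and the functional
relations. Section 4 identifies the auxiliary spaces, and section 5 is a
summary and discussion. Appendices A and B treat $sl(1|2)$ and $sl(2|2)$.

\section{The Lie superalgebra $sl(r+1|s+1)$}
Put $m=r+1$, $n=s+1$ and $L=m+n$. For $1\le a\le L$ set
\[
t_a=\begin{cases}1&a\le m\\-1&a>m,\end{cases}\qquad
\sigma_a=t_1+\dots+t_a,\qquad \kappa_a=\sigma_a-\frac{1+t_a}2 .
\]
Weights of $gl(m|n)$ are written in a basis $\epsilon_1,\dots,\epsilon_L$ with
$(\epsilon_a|\epsilon_b)=t_a\delta_{ab}$. The distinguished simple roots are
$\alpha_a=\epsilon_a-\epsilon_{a+1}$, and only $\alpha_m$ is odd.

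A Young diagram $\mu$ with $\mu_{m+1}\le n$ labels a covariant module $V_\mu$
of highest weight
$\Lambda_\mu=\sum_{i\le m}\mu_i\epsilon_i+\sum_{j\le n}\max(\mu_j'-m,0)\epsilon_{m+j}$,
where $\mu'$ is the conjugate diagram. We call $\mu$ \emph{full} if moreover
$\mu_m\ge n$. In that case we write $\hat\mu=(\mu_1,\dots,\mu_m)$ and
$\nu=(\mu_{m+1},\mu_{m+2},\dots)$. For full $\mu$ and $c\in\C$, let $K_\mu(c)$
be the Kac module of highest weight
$\Lambda_\mu+c(\epsilon_1+\dots+\epsilon_m)$ \cite{Kac}. For $c\in\Z_{\ge0}$ it
is typical and equals $V_{\mu+(c^m)}$. The quantum superalgebra has the same
modules \cite{RZq}.

An admissible tableau $\mathsf b$ is a filling of $\mu$ by $1,\dots,L$ that
increases weakly along rows and columns, with no letter $\le m$ repeated in a
column and no letter $>m$ repeated in a row. For commuting invertible
variables $z_{a,x}$, put
\begin{equation}\label{tab}
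T_\mu(x)=\sum_{\mathsf b}\prod_{(i,j)\in\mu}t_{\mathsf b(i,j)}\,z_{\mathsf b(i,j),\,x+j-i}.
\end{equation}
Let $S_\mu(x)$ be the part of this sum that uses only letters $>m$. For full
$\mu$ and $c\in\Z_{\ge0}$, the admissibility conditions give \cite{T2}
\begin{equation}\label{factor}
T_{\mu+(c^m)}(x)=\Bigl(\prod_{i=1}^m\prod_{j=1}^c z_{i,x+j-i}\Bigr)\,T_{\hat\mu}(x+c)\,S_\nu(x-m).
\end{equation}
We also need the contravariant one-row functions (cf.\ \cite{T1,HZ3})
\begin{equation}\label{dual}
\dot T_k(x)=\sum_{j}(-1)^{j_L-j_m}\prod_{a=1}^L\prod_{l=1}^{j_a}
\frac{z_{a+1,\,x-\sigma_a-l}}{z_{a,\,x-\sigma_a-l}},\qquad z_{L+1,x}=1 .
\end{equation}
The sum is over integers $0=j_0\le j_1\le\dots\le j_L=k$ with
$j_a-j_{a-1}\le1$ for $a>m$.

Let $[u]=(q^u-q^{-u})/(q-q^{-1})$, where $q$ is not a root of unity, or let
$q=1$ and $[u]=u$. Write $\{v\}=[2v]$. Let $\mathsf U$ be
$U_{q^2}(\widehat{gl}(m|n))$ in the first case and the super Yangian
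$Y(gl(m|n))$ in the second. Let $d_1(v),\dots,d_L(v)$ be the diagonal series
of the Gauss decomposition that starts from the upper left corner. Their joint
generalized eigenvalues $\zeta=(\zeta_a(v))_a$ are the $\ell$-weights. The
$q$-character of a finite dimensional module $V$ is
$\sum_\zeta(\operatorname{sdim}V_\zeta)\,\zeta$. We normalize $v$ so that the
evaluation module with highest weight $\Lambda$ and parameter $x$ has highest
$\ell$-weight $\zeta_a=\{v+x+(\Lambda|\epsilon_a)\}/\{v+x\}$. Let $\cX_{a,x}$
be the $\ell$-weight whose $a$th component is
$(\{v+x+\kappa_a+1\}/\{v+x+\kappa_a\})^{t_a}$ and whose other components are
$1$. The following known facts are used only in section 4.

\begin{itemize}
\item[(R1)] \cite{RZ,LM,HZ1,HZ3} The $q$-character is additive and
multiplicative. An irreducible module is determined up to parity by its
highest $\ell$-weight. It is finite dimensional if and only if, up to sign,
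$\zeta_a/\zeta_{a+1}$ is a product of factors $\{v+x+t_a\}/\{v+x\}$ for
$a\ne m$, and of factors $\{v+y\}/\{v+x\}$ for $a=m$. It is one dimensional
if and only if all these ratios are $\pm1$.

\item[(R2)] \cite{G2,CP,RZ,Lu,HZ1} The rank one subalgebra at the node $a$
contains the coefficients of $d_a,d_{a+1}$ and commutes with the other $d_b$.
For $a\ne m$ its $q$-characters are polynomials in the
$\cX_{a,x}+\cX_{a+1,x}$ and one dimensional characters. For $a=m$ each
irreducible $q$-character is a one dimensional character times factors
$\zeta\,(1-\cX_{m+1,y}/\cX_{m,y})$ with
$\zeta_m/\zeta_{m+1}=\{v+y+m\}/\{v+x+m\}$.

\item[(R3)] \cite{LM,HZ2,HZ3} The $q$-character of the evaluation module
$V_\mu$ with parameter $x$ is (\ref{tab}) with $z$ replaced by $\cX$.

\item[(R4)] \cite{G1,HZ2} The quantum Berezinian
$\mathfrak b_a(v)=\prod_{i\le a}d_i(v-\kappa_i)^{t_i}$ is central in the
subalgebra belonging to the first $a$ letters.
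\end{itemize}

\section{Analytic Bethe ansatz}
Let $Q_a(u)=\prod_{k=1}^{N_a}[u-u_k^{(a)}]$ for $1\le a<L$, and $Q_0=Q_L=1$.
We call $a$ the color of $Q_a$. The BAE of \cite{T2} is
\begin{equation}\label{BAE}
-\frac{\psi_a(u_k^{(a)}-\sigma_a)}{\psi_{a+1}(u_k^{(a)}-\sigma_a)}
=(-1)^{\delta_{am}}\prod_{b:\,(\alpha_a|\alpha_b)\neq0}
\frac{Q_b(u_k^{(a)}+(\alpha_a|\alpha_b))}{Q_b(u_k^{(a)}-(\alpha_a|\alpha_b))}.
\end{equation}
The vacuum parts $\psi_a$ depend on the quantum space through
\begin{equation}\label{vac}
\frac{\psi_a(u-\sigma_a)}{\psi_{a+1}(u-\sigma_a)}
=\prod_{j=1}^N\frac{[u-w_j^{(a)}+b_j^{(a)}/t_a]}{[u-w_j^{(a)}-b_j^{(a)}/t_a]}.
\end{equation}
Here $w_j^{(a)},b_j^{(m)}\in\C$ and $b_j^{(a)}\in\Z_{\ge0}$ for $a\ne m$. The
overall factor $\psi_L$ is any non-zero meromorphic function. A solution is
\emph{admissible} if the zeros of each $Q_a$ are simple and none of the
factors $Q_b$ written in (\ref{BAE}) vanishes.

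Fix a set $\Gamma$ of representatives of $\C$ modulo the zeros of $\{v\}$,
such that $\Gamma+1=\Gamma$. For $q=1$ it is $\C$. Changing a representative
affects only signs. By a coset we mean a subset $x+\Z$ of $\Gamma$. In this
section $\Gamma$ may also be replaced by any union of cosets. For $x\in\Gamma$
introduce independent variables $Q_{a,x}$ and $\psi_{a,x}$, which stand for
$Q_a(u+2x+\sigma_a)$ and $\psi_a(u+2x)$. Put
\[
\Psi=\Z[\psi_{a,x}^{\pm1}],\qquad \cA=\Psi[Q_{a,x}^{\pm1}],\qquad p_x=Q_{m,x}.
\]
We write $\doteq$ for equality up to a unit of $\Psi$.

A \emph{DVF} is an element of $\cA$ of degree zero in each color. It is
\emph{pole-free} if, for every quantum space and every admissible solution,
it is regular at each point $u$ where the vacuum parts occurring in it are
finite and non-zero. Let $\cP$ be the set of pole-free DVFs.

From now on $z_{a,x}$ is the box of \cite{T2},
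\begin{equation}\label{box}
z_{a,x}=\psi_{a,x}\frac{Q_{a-1,x+t_a}\,Q_{a,x-t_a}}{Q_{a-1,x}\,Q_{a,x}} .
\end{equation}
For full $\mu$ and $x,y\in\Gamma$ put
\begin{equation}\label{tilde}
\tilde T_\mu(x,y)=\frac{p_{x-m}}{p_{y-m}}\,T_{\hat\mu}(y)\,S_\nu(x-m).
\end{equation}
This is Tsuboi's function $\tilde\cT_{\mu;c}(u+2x+c+\mu_1-\mu_1')$ with
$c=y-x$. Our main result is the following.

\begin{theorem}\label{main}
For all $r,s\ge0$, a DVF is pole-free if and only if it is a polynomial, with
coefficients in $\Psi$, in the functions $T_{(k)}(x)$, $\dot T_k(x)$ and
$\tilde T_\mu(x,y)$, where $k\ge1$, $\mu$ is full and $x,y\in\Gamma$.
\end{theorem}

To describe the relations we use difference operators. We regard them as
matrices $U(x,y)$ supported on $y-x\in\Z$. Let $X$ be the shift,
$(Xf)(x)=f(x+1)$, and let $z_a$ be diagonal with entries $z_{a,x}$. Define
\begin{align*}
D_+&=(1-z_mX)\cdots(1-z_1X)=\sum_{a=0}^m(-1)^ae_{a,x}X^a,\\
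D_-&=(1-z_{m+1}X)\cdots(1-z_LX)=\sum_{b=0}^n(-1)^bf_{b,x}X^b .
\end{align*}
By telescoping, $e_{m,x}\doteq f_{n,x}\doteq p_{x-1}/p_x$. Thus $D_\pm$ can be
inverted as Laurent series in $X$ and also as Laurent series in $X^{-1}$.
Unless we say otherwise, an inverse is taken in powers of $X$. Let $H^+$ and
$H^-$ be the expansions of $D_+^{-1}D_-$ in $X$ and in $X^{-1}$. Put
\[
G=H^+-H^-,\qquad W^\pm=(H^\pm)^{-1},
\]
where $W^-$ is a series in $X^{-1}$. The highest power in $H^-$ is $X^{n-m}$,
and its coefficient $\gamma_x=H^-(x,x+n-m)$ is a unit of $\Psi$.

Choose monomials $g_{a,x}\in\Psi$ with $g_{a,x}/g_{a,x+1}=\psi_{a,x}$, and set
\begin{equation}\label{omega}
\omega_{a,x}=g_{a,x}\frac{Q_{a,x-1}}{Q_{a-1,x}}\quad(a\le m),\qquad
\omega_{a,x}=g_{a,x}\frac{Q_{a-1,x-1}}{Q_{a,x}}\quad(a>m).
\end{equation}
Then $z_{a,x}=\omega_{a,x}/\omega_{a,x+1}$. We claim that for $k\ge0$
\begin{equation}\label{entries}
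H^+(x,x+k)=T_{(k)}(x),\qquad H^-(x,x+n-m-k)=\gamma_x\dot T_k(x).
\end{equation}
The first formula follows by expanding the product. For the second, the entry
$(x,y)$ of $(1-z_aX)^{-1}$, expanded in $X^{-1}$, is
$-\omega_{a,x}/\omega_{a,y}$ for $y<x$ and zero otherwise. So the entries of
$H^-$ are sums over paths $x_a=x-\sigma_a-j_a$, with $j$ as in (\ref{dual}).
The weight of a path is
$(-1)^{L+j_L-j_m}\prod_a\omega_{a,x_{a-1}}/\omega_{a,x_a}$. Dividing by the
weight of the path $j=0$ gives (\ref{dual}).

We write $U[\bx|\by]$ for the minor of $U$ with rows $\bx$ and columns $\by$.
For vectors $\phi(x)$ we write $\phi[\bx]=\det(\phi(x_1),\phi(x_2),\dots)$.
Each tuple lies in a single coset, and $I_k(w)=(w+1,\dots,w+k)$.

For $1\le a\le m$ choose $\phi_a$ with
$(1-z_{a-1}X)\cdots(1-z_1X)\phi_a=\omega_a$. These are first order recurrences
with invertible coefficients. We can therefore take $\phi_a(x)$ to be
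polynomial in the $p_y$ and Laurent in the colors $<m$, over $\Psi$. The vector
$\phi=(\phi_1,\dots,\phi_m)$ satisfies $D_+\phi=0$. Applying the partial
products of $D_+$ makes its Casorati matrix triangular, with diagonal entries
$\omega_a$. The last coefficient of the $j$th partial product is
$\doteq Q_{j,x-1}/Q_{j,x}$. Hence
\begin{equation}\label{cas}
\phi[I_m(x)]\doteq p_x .
\end{equation}
Since $D_+G=0$, there are unique covectors $\chi(y)\in\cA^m$ with
\begin{equation}\label{pair}
G(x,y)=\langle\phi(x),\chi(y)\rangle\qquad(y-x\in\Z).
\end{equation}

The substitution $Q_{a,x}\mapsto Q_{L-a,x}$, $\psi_{a,x}\mapsto\psi_{L+1-a,x}$
exchanges $m$ with $n$, $z_a$ with $z_{L+1-a}$, $D_+$ with $D_-$, and $H^\pm$
with $W^\pm$. We call it the \emph{mirror symmetry}. It preserves $\cP$, as
Lemma \ref{crit} will show, so it suffices to describe the relations for
$m\le n$. Let $\xi,\eta$ be the mirror images of $\phi,\chi$. They have $n$
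components and satisfy $D_-\xi=0$, $\xi[I_n(x)]\doteq p_x$ and
$W^+-W^-=\langle\xi,\eta\rangle$.

Assume $m\le n$. For each $x\in\Gamma$ take $m$-component vectors of
indeterminates $\hat\phi(x),\hat\chi(x)$, and indeterminates
$\hat h_1(x),\dots,\hat h_{n-m}(x)$. Put $\hat h_0=1$ and
$\hat G(x,y)=\langle\hat\phi(x),\hat\chi(y)\rangle$ for $y-x\in\Z$. Define
\begin{equation}\label{R}
\cR=\Psi[\hat\phi,\hat\chi,\hat h]\big/
\bigl(\hat h_{n-m}(x)-\hat G(x,x+n-m)-\gamma_x:\ x\in\Gamma\bigr).
\end{equation}
For $m<n$ this is a polynomial ring over $\Psi$. For each coset, a copy of
$SL_m$ acts on the vectors $\hat\phi$ and covectors $\hat\chi$ of that coset.
Let $\cR^{SL}$ be the ring of invariants of all these groups. Give $\hat\phi$
degree $1$ and $\hat\chi$ degree $-1$. By (\ref{entries}) and (\ref{pair})
there is a homomorphism of $\Psi$-algebras
\[
\pi:\cR\to\cA,\qquad \hat\phi\mapsto\phi,\quad\hat\chi\mapsto\chi,\quad
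\hat h_k(x)\mapsto T_{(k)}(x).
\]

\begin{theorem}\label{model}
For $m\le n$, the map $\pi$ restricts to an isomorphism from the degree zero
part of $\cR^{SL}$ onto $\cP$.
\end{theorem}

Thus the functional relations among pole-free DVFs are those of classical
invariant theory. They are particularly simple on one coset.

\begin{corollary}\label{rel}
Let $m\le n$, and let $\Gamma$ be a single coset. Then $\cP$ is generated over
$\Psi$ by the $T_{(k)}(x)$ and $\dot T_k(x)$. The ideal of relations among them
is generated by the minors of size $m+1$ of the matrix $G$, whose entries are
given by (\ref{entries}).
\end{corollary}

The proofs use four lemmas. For $v=(a,x)$ define
\[
B_v=Q_v\,(z_{a,x}+z_{a+1,x})\quad(a\neq m),\qquad
B_{m,x}=\rho_{+,x}-\rho_{-,x},
\]
where $\rho_{+,x}=z_{m,x}p_x/p_{x-1}$ and $\rho_{-,x}=z_{m+1,x}p_x/p_{x-1}$.
The BAE says that $B_v$ vanishes at the zeros of $Q_v$. The $Q$-variables in
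$B_v$ are those on the right of (\ref{BAE}). In particular, $B_v$ lies in the
Laurent ring $\cA_v$ obtained by omitting $Q_v$, and $B_{m,x}$ contains no
variable of color $m$. Each $B_v$ is a binomial, linear in $\psi_{a,x}$ and
$\psi_{a+1,x}$, so the $B_v$ are pairwise non-associate primes of $\cA$. Put
\[
\cK_v=\cA_v[Q_v,\ B_v/Q_v].
\]
An element $\sum_kF_kQ_v^k$ with $F_k\in\cA_v$ lies in $\cK_v$ exactly when
$B_v^{-k}$ divides $F_k$ for every $k<0$.

\begin{lemma}\label{crit}
A DVF $F$ is pole-free if and only if $F\in\cK_v$ for every $v$.
\end{lemma}
\begin{proof}
Suppose $F\in\bigcap_v\cK_v$. Fix an admissible solution and a point $u_0$ as
in the definition. Let $\Sigma$ be the set of $v$ with $Q_v(u_0)=0$. By
admissibility, no $B_v$ with $v\in\Sigma$ contains a $Q_w$ with $w\in\Sigma$.
Expand $F$ in the variables $Q_v$, $v\in\Sigma$. The coefficient of
$\prod Q_v^{k_v}$ is divisible by each $B_v^{-k_v}$ with $k_v<0$, hence by
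their product. So $F$ is a polynomial in $Q_v$ and $B_v/Q_v$, $v\in\Sigma$,
with coefficients that are Laurent in the other variables. No new vacuum part
appears, since a non-zero multiple of $B_v$ contains both vacuum parts of
$B_v$. Each $B_v/Q_v$ that occurs is regular at $u_0$, by the BAE and the
simplicity of the zero. Hence so is $F$.

Conversely, let $F\notin\cK_v$ for some $v=(a,x)$. Take the least $e\ge1$ with
$\Phi=Q_v^eF\in\cK_v$. Then $\Phi$ has non-zero image in
\[
\cK_v/Q_v\cK_v=(\cA_v/B_v\cA_v)[\tau],\qquad\tau=B_v/Q_v .
\]
After eliminating $\psi_{a,x}$ by $B_v=0$, this image is a non-zero Laurent
polynomial $\bar\Phi$ in $\tau$ and finitely many other variables. It suffices
to find an admissible solution with $Q_v=0$ and $\bar\Phi\ne0$ at $u=0$, the
other variables of $F$ and $B_v$ being finite and non-zero there.

First choose the $Q_b$, with many roots and with one root of $Q_a$ fixed at
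$2x+\sigma_a$. Constant factors in the $Q_b$ are harmless, because $\Phi$ is
homogeneous in each color. By Lagrange interpolation in $u$ or $q^{2u}$, the
values at $u=0$ of any finite set of variables $Q_w$, $w\ne v$, fill a Zariski
dense set. Admissibility is a non-empty Zariski open condition on the roots.
So we can choose admissible $Q_b$ for which these values are non-zero and
$\bar\Phi$ does not vanish identically in the remaining variables. Then choose
values of $\tau$ and non-zero values of the $\psi_{b,y}$ with $B_v=0$ and
$\bar\Phi\neq0$.

Now choose the quantum space, with all $b_j^{(b)}\in\{0,1\}$. The right side
of (\ref{vac}) for color $b$ is $P_b(u+t_b)/P_b(u-t_b)$, where $P_b$ is an
arbitrary product of factors $[u-w]$. The chosen values of the $\psi_{b,y}$
and the BAE prescribe non-zero values of this ratio at finitely many points.
These points are distinct modulo the period, except for $2x+\sigma_a$ in color
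$a$. There the two prescriptions agree, since $B_v=0$. The value of $\tau$
prescribes the derivative of the ratio at this last point. As $q$ is $1$ or is
not a root of unity, the pairs $\{u-1,u+1\}$ form no cycle modulo the period.
So all the conditions can be met by prescribing non-zero values of the $P_b$
and one derivative of $P_a$. Hermite interpolation provides such $P_b$, and
ordinary interpolation provides $\psi_L$. For this solution $F=\Phi/Q_v^e$ has
a pole at $u=0$.
\end{proof}

Let $\cU$ be the ring of elements of $\bigcap_v\cK_v$ that have degree zero in
every color $a\ne m$. Thus $\cP$ is the part of $\cU$ of degree zero in color
$m$. Put
\[
\cS=\Psi[\,p_x^{\pm1},\ e_{a,x}\ (0<a<m),\ f_{b,x}\ (0<b<n)\,].
\]
The next lemma is the type $A$ case of the theorem of \cite{FM}, in the form
that we need.

\begin{lemma}\label{even}
Let $F\in\cA$ have degree zero in every color $a\ne m$. Then $F\in\cK_{a,x}$
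for all $a\neq m$ and all $x$ if and only if $F\in\cS$. The listed
$e_{a,x},f_{b,x}$ are algebraically independent over $\Psi[p_x^{\pm1}]$.
\end{lemma}
\begin{proof}
Fix $a\ne m$. Let $\cA^{(a)}$ be the Laurent ring without color $a$, and put
$\tau_x=z_{a,x}+z_{a+1,x}$. In $D_\pm$ the color $a$ occurs only in two
adjacent factors. Their product is $1-\tau_xX+(\cdots)X^2$, with last
coefficient in $\cA^{(a)}$. This proves the ``if'' part.

For the converse, note that $\tau_xQ_{a,x}$ is a linear combination of
$Q_{a,x-1}$ and $Q_{a,x+1}$ whose coefficients are units of $\cA^{(a)}$. So the
ring $\mathcal B=\cA^{(a)}[Q_{a,x},\tau_x:x\in\Gamma]$ is generated by the
$\tau_x$ and any two consecutive $Q_{a,x}$ from each coset. These generators
are algebraically independent, as one sees by counting variables in a finite
interval. Hence $\mathcal B$ is factorial, and the $Q_{a,x}$ are pairwise
non-associate primes in it. Since
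$\cK_{a,x}\subset\mathcal B[Q_{a,y}^{-1}:y\ne x]$ for every $x$, we get
$F\in\mathcal B$. Having degree zero, $F$ lies in $\cA^{(a)}[\tau_x:x\in\Gamma]$.

This holds for each $a\ne m$. Therefore $F$ is a Laurent polynomial over
$\Psi[p_x^{\pm1}]$ in the variables $Y_{a,x}=Q_{a,x-1}/Q_{a,x}$, $a\ne m$.
Give $Y_{a,x}$ height $a(m-a)$ for $0<a<m$, and give $Y_{L-b,x}$ height
$b(n-b)$ for $0<b<n$. The higher term of $\tau_x$ is $Y_{a,x}$ times a unit of
$\cA^{(a)}$. So the part of $F$ of greatest height has no negative power of
any $Y_{a,x}$. In particular this height is non-negative. The highest terms of
$e_{a,x}$ and $f_{b,x}$ are $\doteq Y_{a,x}$ and $\doteq Y_{L-b,x}$, which
proves their independence. Subtracting a polynomial in them lowers the height
of $F$. After finitely many steps we reach zero.
\end{proof}

We shall use the following formula. Let $D=1+\cdots$ be an operator of order
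$k$ over a field, with invertible last coefficient, and let the components of
$\varphi$ be a basis of its solutions. Then
\begin{equation}\label{green}
D^{-1}[\bx|I_k(w)]=\frac{\varphi[\bx]}{\varphi[I_k(w)]}\qquad(x_1,\dots,x_k\le w+k).
\end{equation}
Indeed, column $y$ of $D^{-1}$ agrees with a solution on the range
$x\le y+k-1$. So the two sides are proportional as functions of $\bx$, and both
equal $1$ at $\bx=I_k(w)$. In the same way, if $\varphi$ is a basis of
solutions of $\varphi D=0$, then
\begin{equation}\label{green2}
D^{-1}[I_k(w-k)|\by]=\frac{\varphi[\by]}{\varphi[I_k(w-k)]}\qquad(y_1,\dots,y_k>w-k).
\end{equation}

\begin{lemma}\label{in}
For all $m,n$, the entries of $H^\pm$ and the minors $\phi[\bx]$, $\chi[\by]$
lie in $\cU$. Their degrees in color $m$ are $0$, $1$ and $-1$ respectively.
The same holds for $W^\pm$, $\xi[\bx]$ and $\eta[\by]$.
\end{lemma}
\begin{proof}
The entries of $H^\pm$ and $D_+^{-1}$ lie in $\cS$ and have degree zero. By
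(\ref{cas}) and (\ref{green}), $\phi[\bx]$ lies in $\cS$ and has degree $1$.
Hence $\chi[\by]=G[I_m(w)|\by]/\phi[I_m(w)]$ lies in $\cS$ and has degree $-1$.
By Lemma \ref{even}, only $v=(m,x_0)$ remains to be checked.

In $H^\pm$ the color $m$ occurs only in the factor
\[
(1-z_mX)^{-1}(1-z_{m+1}X)=1+(1-z_mX)^{-1}(z_m-z_{m+1})X .
\]
In either expansion, a non-zero entry $(x,y+1)$ of the second summand is
\[
\pm\frac{\omega_{m,x}}{\omega_{m,y}}\,\frac{p_{y-1}B_{m,y}}{p_y}
\doteq p_{x-1}\,\frac{Q_{m-1,y}}{Q_{m-1,x}}\,\frac{B_{m,y}}{p_y}\in\cK_v .
\]
The components of $\phi$ lie in $\cK_v$ by construction. To find $\chi(y)$,
solve (\ref{pair}) with $x$ running through $I_m(w)$, where $w\ne x_0$. The
determinant is $\doteq p_w$, a unit of $\cK_v$. So the components of $\chi$
lie in $\cK_v$ as well. The last statement is the mirror image.
\end{proof}

Let $\cP_0$ be the $\Psi$-algebra generated by the entries of $H^\pm$, that is,
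by the $T_{(k)}(x)$ and $\dot T_k(x)$. It contains the entries of $W^\pm$,
since the leading coefficients of $H^\pm$ are units of $\Psi$.

\begin{lemma}\label{minors}
{\rm(1)} Up to units of $\Psi$, the functions $\tilde T_\mu(x,y)$ are exactly
the products $\xi[\bx]\chi[\by]$, where each tuple has distinct entries.\\
{\rm(2)} If $m\le n$, each $\phi[\bx]$ is a $\cP_0$-linear combination of
minors $\xi[\bx']$.\\
{\rm(3)} If $m\ge n$, each $\eta[\by]$ is a $\cP_0$-linear combination of
minors $\chi[\by']$.
\end{lemma}
\begin{proof}
We use the Jacobi--Trudi identities of \cite{T1}, proved for independent boxes
in \cite{LM}. For $k\ge\mu_1'$ and $l\ge\mu_1$ they read
\begin{equation}\label{JT}
T_\mu(x)=\det_{i,j\le k}H^+(x+1-i,\ x+1+\mu_j-j)
=(-1)^{|\mu|}\det_{i,j\le l}W^+(x+i-\mu_i',\ x+j).
\end{equation}

(1) Apply the first formula to $\hat\mu$ with $k=m$. In every entry the column
exceeds the row by more than $n-m$, so $H^+$ can be replaced by $G$. Hence
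\[
T_{\hat\mu}(y)\doteq p_{y-m}\,\chi[\by],\qquad y_j=y+1+\mu_j-j .
\]
Putting $z_1=\dots=z_m=0$ in the second formula turns $T_\nu$ into $S_\nu$ and
$W^+$ into $D_-^{-1}$. With $l=n$, formula (\ref{green}) gives
\[
p_{x-m}S_\nu(x-m)\doteq\xi[\bx],\qquad x_i=x-m+i-\nu_i' .
\]
Every strictly decreasing $\by$ and strictly increasing $\bx$ arise from some
full $\mu$ and some $x,y$.

(2) Take $w$ large. Since $D_+^{-1}=H^+D_-^{-1}$, the Cauchy--Binet formula
gives the finite sum
\[
D_+^{-1}[\bx|I_m(w)]=\sum_{\bx'}H^+[\bx|\bx']\;D_-^{-1}[\bx'|I_m(w)] .
\]
The last minor is unchanged if we append $w+m+1,\dots,w+n$ to its rows and
columns. Apply (\ref{green}) to both sides and use
$\phi[I_m(w)]\doteq p_w\doteq\xi[I_n(w)]$.

(3) Apply both formulae (\ref{JT}) to the rectangle $(n^m)$. In the second,
$W^+$ can be replaced by $W^+-W^-$. We obtain
\begin{equation}\label{rect}
\chi[I_m(w-m)]\doteq\frac{T_{(n^m)}(w-n)}{p_{w-n-m}}\doteq\eta[I_n(w-n)].
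\end{equation}
This is non-zero, because distinct tableaux have distinct vacuum parts or
equal signs. Over the fraction field of $\cA$ there is therefore an operator
$\bar D_+=1+\cdots$ of order $m$ with $\chi\bar D_+=0$. Then $G\bar D_+=0$, so
$\bar D_-=H^+\bar D_+=H^-\bar D_+$ contains only the powers $X^0,\dots,X^n$.
Its constant term is $1$ and its last coefficient is invertible. From
$W^\pm\bar D_-=\bar D_+$ we get $\eta\bar D_-=0$. Since
$\bar D_-^{-1}=\bar D_+^{-1}W^+$, for $w$ sufficiently far to the left we have
\[
\bar D_-^{-1}[I_n(w-n)|\by]=\sum_{\by'}\bar D_+^{-1}[I_n(w-n)|\by']\;W^+[\by'|\by].
\]
Prepend $w-m+1,\dots,w-n$ to the rows and columns of the minor of
$\bar D_+^{-1}$, which does not change it. Then apply (\ref{green2}) and
(\ref{rect}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
We show that $\pi$ maps $\cR^{SL}$ isomorphically onto $\cU$. The theorem
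follows by taking degree zero parts.

\emph{Step 1: normalization and invariants.}
Rescale the $Q_{a,x}$ by monomials of $\Psi$ so as to remove $\psi_a$ from
(\ref{box}), successively for $a=1,\dots,m$ and for $a=L,\dots,m+2$. Each step
is a first order recurrence for the scale factors. The vacuum part of
$z_{m+1,x}$ becomes a monomial $\beta_x$, and $\Psi=\Psi'[\beta_x^{\pm1}]$,
where $\Psi'$ is generated by the $\psi_{a,x}^{\pm1}$ with $a\ne m+1$. We now
have
\[
e_{m,x}=\frac{p_{x-1}}{p_x},\qquad f_{n,x}=\beta_x\frac{p_{x-1}}{p_x},\qquad
\gamma_{x+m}=(-1)^{n-m}\beta_x .
\]
We may normalize $\phi$ so that $p_x=\det(\phi(x+m),\dots,\phi(x+1))$.

Use the relations (\ref{R}) to eliminate the $\beta_x$. Then $\cR$ is the
localization of the polynomial ring $\Psi'[\hat\phi,\hat\chi,\hat h]$ at the
invariant elements $\hat h_{n-m}(x)-\hat G(x,x+n-m)$. In particular $\cR$ is
factorial. The generic determinants
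\[
\hat p_x=\det(\hat\phi(x+m),\dots,\hat\phi(x+1))
\]
divide none of the inverted elements, so they are pairwise non-associate primes
of $\cR$. The first fundamental theorem for $SL_m$ states that the invariants
of vectors and covectors are generated by their pairings and their determinants.
It holds over $\Z$ \cite{DP}. Hence $\cR^{SL}$ is generated over $\Psi$ by
\begin{equation}\label{gens}
\hat h_k(x),\qquad\hat G(x,y),\qquad\hat\phi[\bx],\qquad\hat\chi[\by].
\end{equation}
By Lemma \ref{in}, $\pi(\cR^{SL})\subset\cU$.

\emph{Step 2: an inverse away from $\hat p_x=0$.}
Define $\hat H^+(x,x+k)$ to be $0$ for $k<0$, $\hat h_k(x)$ for $0\le k\le n-m$,
and $\hat G(x,x+k)$ for $k>n-m$. Put $\hat H^-=\hat H^+-\hat G$. Then
$\pi(\hat H^\pm)=H^\pm$, and the highest term of $\hat H^-$ is $\gamma_xX^{n-m}$.
Cramer's rule gives an operator
\[
\hat P_+=\hat p_x+\dots+(-1)^m\hat p_{x-1}X^m,\qquad\hat P_+\hat\phi=0,
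\]
with coefficients in $\cR^{SL}$. As $\hat P_+\hat G=0$, we can define
\begin{equation}\label{Pminus}
\hat P_-=\hat P_+\hat H^+=\hat P_+\hat H^-
=\hat p_x+\dots+(-1)^n\beta_x\hat p_{x-1}X^n .
\end{equation}
The first expression excludes negative powers of $X$, and the second excludes
powers above $X^n$. By the independence in Lemma \ref{even}, there is a
homomorphism of $\Psi$-algebras
\[
\iota:\cS\to\cR^{SL}[\hat p_x^{-1}:x\in\Gamma],\qquad
p_x\mapsto\hat p_x,\quad D_\pm\mapsto\hat p^{-1}\hat P_\pm .
\]
The operator $\pi(\hat p^{-1}\hat P_+)$ has order $m$, has constant term $1$ and
annihilates $\phi$. So it is $D_+$, and then
$\pi(\hat p^{-1}\hat P_-)=D_+H^+=D_-$. Thus $\pi\iota$ is the identity.

Conversely, (\ref{Pminus}) gives $\iota(H^\pm)=\hat H^\pm$. Formula
(\ref{green}) gives $\iota(\phi[\bx])=\hat\phi[\bx]$, and it follows that
$\iota(\chi[\by])=\hat\chi[\by]$. So $\iota\pi$ is the identity on the
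generators (\ref{gens}), and $\pi$ is injective on $\cR^{SL}$.

Since $\cU\subset\cS$, it remains to prove $\iota(\cU)\subset\cR$. Fix $x_0$,
let $\cO$ be the localization of $\cR$ at the prime $\hat p_{x_0}$, and write
$\equiv$ for congruence modulo $\hat p_{x_0}$. As $\cR$ is factorial, it suffices
to show that
\begin{equation}\label{goal}
\iota(\cS\cap\cK_{m,x_0})\subset\cO .
\end{equation}

\emph{Step 3: two rows become proportional.}
Modulo $\hat p_{x_0}$, the vectors $\hat\phi(x_0+1),\dots,\hat\phi(x_0+m)$ have
rank exactly $m-1$, because $\hat p_{x_0-1}\not\equiv0$. Rows $x_0$ and $x_0+1$
of $\hat P_+$ both reduce to non-zero linear relations among these vectors.
Hence they are proportional. Multiplying on the right by $\hat H^+$, we find one
unit $\lambda\in\cO$ such that
\begin{equation}\label{rows}
\hat P_\pm(x_0,\cdot)\equiv\lambda\,\hat P_\pm(x_0+1,\cdot)
\end{equation}
for both signs.

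\emph{Step 4: factorization over the local ring.}
Let $(\hat P,k,\beta'_x)$ be $(\hat P_+,m,1)$ or $(\hat P_-,n,\beta_x)$. We
construct a solution of $\hat P\varphi=0$ with $\varphi(x)\in\cO^k$. On the
coset of $x_0$, take $\varphi(x_0),\dots,\varphi(x_0+k-1)$ to be the standard
basis. Row $x<x_0$ determines $\varphi(x)$, since $\hat p_x$ is a unit. Row
$x\ge x_0$ determines $\varphi(x+k)$, since $\hat p_{x-1}$ is a unit, except when
$x=x_0+1$. In that case use instead the row
\[
\hat p_{x_0}^{-1}\bigl(\hat P(x_0,\cdot)-\lambda\hat P(x_0+1,\cdot)\bigr).
\]
By (\ref{rows}) its entries lie in $\cO$, and its last entry is the unit
$\mp\lambda\beta'_{x_0+1}$. On the other cosets there is no exceptional row, and
we start from a standard basis anywhere.

Comparing $\hat P$ with Cramer's rule gives
$\varphi[I_k(x-1)]/\varphi[I_k(x)]=\beta'_x\hat p_{x-1}/\hat p_x$. So
$\varphi[I_k(x)]$ is $\hat p_x$ times a unit of $\cO$. Any $j<k$ consecutive
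vectors $\varphi(x)$ lie in at least two intervals of length $k$, and one of
these has unit determinant. Such vectors are therefore independent modulo
$\hat p_{x_0}$.

Replace $\varphi$ by $A\varphi$, where $A$ is a $k\times k$ matrix of new
indeterminates, one matrix for each sign. Let $\cO'$ be the localization at
$\hat p_{x_0}$ of the enlarged polynomial ring over $\cR$. Then
$\cO'\cap\operatorname{Frac}\cR=\cO$. For $j<k$, let $C_{j,x}$ be the determinant
formed from the first $j$ components of $\varphi(x+j),\dots,\varphi(x+1)$, with
$C_{0,x}=1$. By the Cauchy--Binet formula and the independence just proved,
every $C_{j,x}$ is a unit of $\cO'$.

The operator $1+\cdots$ of order $j$ that annihilates the first $j$ components
has last coefficient $(-1)^jC_{j,x-1}/C_{j,x}$. It is divisible on the right by
the corresponding operator of order $j-1$. Comparing last coefficients, we get
$\hat p^{-1}\hat P=(1-\hat z_kX)\cdots(1-\hat z_1X)$ with
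\[
\hat z_{j,x}=\frac{C_{j-1,x+1}C_{j,x-1}}{C_{j-1,x}C_{j,x}}\quad(j<k),\qquad
\hat z_{k,x}=\beta'_x\,\frac{C_{k-1,x+1}\,\hat p_{x-1}}{C_{k-1,x}\,\hat p_x}.
\]
These have the form (\ref{box}). Hence $\iota$ extends to a homomorphism
$\cA\to\operatorname{Frac}\cO'$. It sends $Q_{j,x}$ $(j<m)$ to the $C_{j,x}$ of
$\hat P_+$, and $Q_{L-j,x}$ $(j<n)$ to the $C_{j,x}$ of $\hat P_-$. Every
variable except $p_{x_0}$ goes to a unit of $\cO'$.

\emph{Step 5: the BAE at the odd root.}
The factorization reads
\[
\hat P_\pm=\bigl(\hat p_x-\hat p_{x-1}\,\iota(\rho_{\pm,x})X\bigr)D'_\pm,
\]
where $D'_\pm=1+\cdots$ has entries in $\cO'$. Column $x_0+1$ of (\ref{rows})
now gives
\[
-\hat p_{x_0-1}\,\iota(\rho_{\pm,x_0})\equiv\lambda\,\hat p_{x_0+1}.
\]
The right side is the same for both signs. Therefore $\iota(B_{m,x_0})\equiv0$,
which means that $\iota(B_{m,x_0}/p_{x_0})\in\cO'$. Thus
$\iota(\cK_{m,x_0})\subset\cO'$, and (\ref{goal}) follows.
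\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The listed functions are pole-free by Lemmas \ref{crit}, \ref{in} and
\ref{minors}(1). For the converse, first let $m\le n$. A monomial of degree zero
in the generators (\ref{gens}) contains equally many minors of $\hat\phi$ and
of $\hat\chi$. By Theorem \ref{model}, $\cP$ is generated over $\cP_0$ by the
products $\phi[\bx]\chi[\by]$. Now apply parts (2) and (1) of Lemma \ref{minors}.
If $m>n$, the mirror image of Theorem \ref{model} shows that $\cP$ is generated
over $\cP_0$ by the products $\xi[\bx]\eta[\by]$. Apply parts (3) and (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{rel}]
On one coset the degree zero part of $\cR^{SL}$ is the ring of
$GL_m$-invariants. By the two fundamental theorems over $\Z$ \cite{DP}, it is
generated by the $\hat h_k(x)$ and $\hat G(x,y)$. The relations are those in
(\ref{R}) and the vanishing of the minors of size $m+1$ of $\hat G$. By
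(\ref{entries}), modulo the relations in (\ref{R}), the passage to the
generators $T_{(k)}(x)$, $\dot T_k(x)$ with $k\ge1$ is an invertible change of
variables over $\Psi$.
\end{proof}

\section{Auxiliary spaces}
Here $\Gamma$ is again a full set of representatives. Call an $\ell$-weight
\emph{rational} if its components have the form
\[
\zeta_a=\pm\prod_{x\in\Gamma}\{v+x+\kappa_a\}^{-t_ak_{a,x}},\qquad\sum_xk_{a,x}=0 .
\]
For such $\zeta$ define $\theta(\zeta)=\prod_{a,x}\omega_{a,x}^{k_{a,x}}$. The map
$\theta$ is multiplicative, and $\theta(\cX_{a,x})=z_{a,x}$. By (\ref{omega}),
the part of color $a$ in $\theta(\zeta)$ is $\prod_xQ_{a,x}^{l_x}$, where
\begin{equation}\label{dict}
\zeta_a/\zeta_{a+1}=\pm\prod_x\{v+x+\sigma_a\}^{-l_x}.
\end{equation}
To a finite dimensional $\mathsf U$-module $V$ with rational $\ell$-weights we
attach the DVF
\[
\cT_V=\sum_\zeta(\operatorname{sdim}V_\zeta)\,\theta(\zeta).
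\]
If $V$ is one dimensional, $\cT_V$ is a unit of $\Psi$.

\begin{theorem}\label{basis}
Consider the finite dimensional irreducible $\mathsf U$-modules up to tensoring
with one dimensional modules. Each class has a representative $V$ with rational
$\ell$-weights, and the functions $\cT_V$, one for each class, form a basis of
$\cP$ over $\Psi$.
\end{theorem}

We first identify the generators in Theorem \ref{main}. No novelty is claimed
for these character formulae; compare \cite{HZ2,HZ3,LP}.

\begin{lemma}\label{ev}
The evaluation modules $V_{(k)}$, $V_{(k)}^*$ and $K_\mu(y-x)$ with parameter
$x$ have rational $\ell$-weights. Their DVFs are $\doteq T_{(k)}(x)$,
$\dot T_k(x+1)$ and $\tilde T_\mu(x,y)$ respectively.
\end{lemma}
\begin{proof}
The first case is (R3). The dual $V_{(k)}^*$ has a weight basis labeled by the
sequences $j$ of (\ref{dual}). Under the subalgebra of the first $a$ letters,
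the vector $j$ lies in the irreducible module dual to a row of length $j_a$.
For $a\le m$ the highest weight of this module is $-j_a\epsilon_a$. For $a>m$
it is obtained by taking $-\epsilon_a,-\epsilon_{a-1},\dots,-\epsilon_{m+1}$
once each, and then $-\epsilon_m$ repeatedly, until $j_a$ terms have been taken.
By (R4) we may evaluate $\mathfrak b_a$ on the highest weight vector. The
product telescopes to
\[
\mathfrak b_a(v)=\frac{\{v+x+1-\sigma_a-j_a\}}{\{v+x+1-\sigma_a\}} .
\]
On the $\ell$-weight $\cX_{i,y}$, the value of $\mathfrak b_a$ is
$\{v+y+1\}/\{v+y\}$ for $i\le a$ and $1$ otherwise. The $\mathfrak b_a$
determine the $\ell$-weight. So the vector $j$ gives the term $j$ of
$\dot T_k(x+1)$.

For $c\in\Z_{\ge0}$, (R3) and (\ref{factor}) show that the $q$-character of
$K_\mu(c)$ is
\begin{equation}\label{kac}
\zeta^c\;T_{\hat\mu}(x+c)\,S_\nu(x-m)\big|_{z\to\cX}.
\end{equation}
Here $\zeta^c_a=\{v+x+c\}/\{v+x\}$ for $a\le m$, and $\zeta^c_a=1$ for $a>m$.
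All the $K_\mu(c)$ can be realized on one superspace, on which the coefficients
of the $d_a(v)$ act polynomially in $c$, or in $q^{\pm2c}$ if $q\ne1$. Take any
linear combination of these coefficients. Its characteristic polynomials on the
even and odd parts agree with those predicted by (\ref{kac}) for all
$c\in\Z_{\ge0}$, and hence for all $c\in\C$. These polynomials determine the
joint eigenvalues, so (\ref{kac}) holds for all $c$. Finally, for $c=y-x$ the
product $\theta(\zeta^c)$ telescopes to a unit of $\Psi$ times $p_{x-m}/p_{y-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
The top term of (\ref{kac}) comes from the tableau with $i$ in row $i$ of
$\hat\mu$ and $m+j$ in column $j$ of $\nu$. Every other term is obtained from it
by multiplying by factors $\cX_{a+1,y}/\cX_{a,y}$. For $\mu=(n^m)$, the top term
supplies an arbitrary factor in (R1) at the node $m$ and nothing at the other
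nodes. Adding a column of height $a<m$ to $\hat\mu$, or taking $\nu=(j)$ with
$j<n$, supplies an arbitrary factor at the node $a$ or $m+j$. Any accompanying
factor at the node $m$ can be canceled by a rectangle.

By (R1), every finite dimensional irreducible module is therefore, up to a one
dimensional factor, the subquotient of a tensor product of Kac modules that
contains the product of their highest weight vectors. Let $V$ be this
subquotient and $\zeta$ its highest $\ell$-weight. Its $\ell$-weights are
rational. If we give $\psi_{a,x}$ degree $-a$, then $\cT_V$ is $\pm\theta(\zeta)$
plus terms of lower degree. By (R1) and (\ref{dict}), different classes have
different monomials in the $Q_{a,x}$ in $\theta(\zeta)$. Taking the part of
highest degree of a linear relation shows that the $\cT_V$ are independent over
$\Psi$.

Next restrict $V$ to the algebra generated by the rank one subalgebra at the
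node $a$ and the remaining $d_b$, and apply (R2) to the composition factors. By
(\ref{dict}), one dimensional characters and the other $d_b$ contribute no
variable of color $a$. For $a\ne m$ it follows that $\cT_V$ is a polynomial in
the $z_{a,x}+z_{a+1,x}$ over $\cA^{(a)}$. For $a=m$ it is a polynomial in the
elements $p_xB_{m,y}/p_y$ over the Laurent ring without color $m$. Hence
$\cT_V\in\cK_v$ for every $v$, and $\cT_V\in\cP$ by Lemma \ref{crit}.

By (R1), the $\Psi$-span of the $\cT_V$ is a ring, and it contains the DVF of
every module with rational $\ell$-weights. By Lemma \ref{ev} it contains the
generators in Theorem \ref{main}. So it is all of $\cP$.
\end{proof}

\section{Summary and discussion}
We have classified the pole-free DVFs for the distinguished root system of
$sl(r+1|s+1)$, in the rational case and for $q$ not a root of unity. They are
generated by the family of \cite{T2} and the covariant and contravariant one-row
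functions. They form a ring of invariants, and they are exactly the linear
combinations of $q$-characters. The cancellation of poles holds for every
admissible solution of the BAE, including values of $c$ for which zeros of
different denominators coincide. At atypical values of $c$, the function
$\tilde\cT_{\mu;c}$ belongs to the Kac module, not to its irreducible quotient.

The converse direction uses the freedom to vary the quantum space in
(\ref{vac}). For one fixed chain, further functions may happen to be regular.
Our statements concern the DVFs themselves, and we have not addressed the
completeness of the Bethe ansatz. For the relation between $q$-characters and
transfer matrices as operators, see \cite{HZ3}. We have expressed the screening
conditions through the rings $\cK_v$, and have not studied the free field
screening operators mentioned in \cite{Lee}.

Other simple root systems should be accessible through the odd reflections of
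\cite{HLM,Lu}. The case $osp(2|2n)$, which also has a continuous family of finite
dimensional modules, remains open.

\appendix
\section{An example for $sl(1|2)$}
Let $m=1$, $n=2$, and specialize $\psi_1=1$. Then
\[
B_{1,x}=1-\psi_{2,x}\frac{Q_{2,x+1}}{Q_{2,x}},\qquad\phi(x)=p_{x-1},\qquad
\chi(x+1)=\frac{B_{1,x}}{p_x}-z_{3,x}\frac{B_{1,x-1}}{p_{x-1}} .
\]
The last function is $\bar Q(u+2x-1)$ of (\ref{intro}). The group $SL_1$ is
trivial, and (\ref{R}) eliminates $\hat h_1$. So $\cP$ is the degree zero part
of the polynomial ring in the $\phi(x)$ and $\chi(y)$. With
$\gamma_x=-\psi_{2,x-1}\psi_{3,x}$ we have
\[
T_{(1)}(x)=\phi(x)\chi(x+1)+\gamma_x,\qquad\gamma_x\dot T_1(x)=1-\phi(x)\chi(x).
\]
All relations among the generators $\tilde T(x,y)=\tilde T_{(2)}(x,y)
=\phi(x)\chi(y+2)$ follow from
\[
\tilde T(x,y)\,\tilde T(x',y')=\tilde T(x,y')\,\tilde T(x',y).
\]
Relations of this kind were found in \cite{T2}.

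\section{An example for $sl(2|2)$}
For $m=n=2$ the diagonal of $G$ is $G(x,x)=1-\gamma_x$, where
$\gamma_x=\psi_{3,x-2}\psi_{4,x-1}/(\psi_{2,x-2}\psi_{1,x-1})$. The computation
in Lemma \ref{minors}(1) gives, at $c=-1$,
\[
\tilde T_{(2,2)}(x,x-1)=\det\begin{pmatrix}T_{(1)}(x)&1-\gamma_x\\
T_{(2)}(x-1)&T_{(1)}(x-1)\end{pmatrix}
=T_{(1,1)}(x)+\gamma_xT_{(2)}(x-1).
\]
This recovers the atypical decomposition observed in \cite{T2}.

The contravariant functions cannot be omitted from Theorem \ref{main}. Consider
two complex points of $\cR$ at which all $\psi_{a,x}$ equal $1$. At the first,
all $\hat\phi$ and $\hat\chi$ vanish. At the second, only $\hat\phi(x)$ and
$\hat\chi(x-1)$ are non-zero, and their pairing is $1$. Every $T_{(k)}$ vanishes
at both points. So does every $\tilde T_\mu$, because it is a multiple of a
$2\times2$ minor of $\hat\chi$. But $\dot T_1(x)$ takes the values $0$ and $-1$.
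Hence $\dot T_1(x)$ is not a polynomial over $\Psi$ in the $T_{(k)}$ and the
$\tilde T_\mu$.

\end{document}
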